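\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\bc{\mathbb C}
\def\bz{\mathbb Z}
\def\bq{\mathbb Q}
\def\bbp{\mathbb P}

\begin{document}

\title[The finite type problem]{The finite type problem for subgroups acting on flag varieties is coNP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a connected group acting on a complex flag variety $G/P$. We prove that deciding whether $H$ has finitely many orbits is coNP-complete, both for reductive and for solvable $H$. Hardness already occurs for ${\rm SL}_2^m\times(\bc^\times)^m$ acting on $\bbp^{4m}$ with bounded weights and with an open orbit. Unless ${\rm NP}={\rm coNP}$, the known classifications of actions of finite type therefore have no efficiently verifiable extension to all connected subgroups. For solvable $H$, counting the orbits is \#P-complete.
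\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group and $P$ a parabolic subgroup. Let a connected algebraic group $H$ act on $X=G/P$ through a homomorphism $H\to G$. The action is of \emph{finite type} when it has finitely many orbits. Multiple flag varieties are the case where $H$ is diagonal in $G=H\times\cdots\times H$.

Many families of such actions have been classified. Multiple flag varieties were treated by Magyar, Weyman and Zelevinsky in types A and C (\cite{MWZ1}, \cite{MWZ2}), by Matsuki for orthogonal groups, beginning with \cite{M}, and in \cite{BDEK} for type $F_4$. Fresse and Nishiyama \cite{FN} study Levi subgroups acting on double flag varieties. For linear actions, Kac \cite{K} classified the irreducible case, and Kimura, Kasai and Yasukura \cite{KKY} the reducible case in which each summand can be scaled separately. When $P$ is a Borel subgroup, no list is needed: by Brion \cite{B} and Vinberg \cite{V}, finite type is equivalent to the existence of an open orbit.

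One would like either a list of all actions of finite type, or a test as simple as that of Brion and Vinberg. We show that neither exists in an efficiently verifiable form, unless ${\rm NP}={\rm coNP}$.

This is a limited, negative result, and its reductions are elementary. It falls short of a structure theory for these actions: it says nothing about closure relations or singularities of orbits. Moreover, the upper bound is proved only for groups that are reductive or solvable.

\subsection{Reductive groups}

Fix maximal tori $T\subset H$ and $T_G\subset G$ such that $T$ maps into $T_G$. The input consists of the root data of $G$ and $H$, the simple roots defining $P$, and the integer matrix of $X^*(T_G)\to X^*(T)$. All inputs are assumed to come from an actual action. For a projective space this amounts to giving the root datum of $H$ and the list of weights of a representation.

\begin{theorem}\label{th:red}
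{\rm (i)} For connected reductive $H$, deciding whether the action on $G/P$ is of finite type is {\rm coNP}-complete.

{\rm (ii)} The problem remains {\rm coNP}-hard under all of the following restrictions.

\indent\indent{\rm (a)} $H={\rm SL}_2^m\times(\bc^\times)^m$ and $X=\bbp^{4m}$. In particular $\dim H=\dim X$.

\indent\indent{\rm (b)} Every coordinate of every weight has absolute value at most $4$.

\indent\indent{\rm (c)} $H$ has an open orbit on $X$.

\indent\indent{\rm (d)} The number of orbits is either $2\cdot5^m-1$ or infinite.
\end{theorem}

By (b), the difficulty does not come from writing large integers in binary.

Call a description of the actions of finite type \emph{verifiable} if these actions, and no others, have certificates of polynomial length that can be checked in polynomial time. For instance, a certificate could name an entry of a table together with its parameters, or exhibit polynomially many points at which certain ranks are maximal. The theorem of Brion and Vinberg is a description of this kind.

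\begin{corollary}\label{cor}
If the reductive actions of finite type on projective spaces have a verifiable description, then ${\rm NP}={\rm coNP}$.
\end{corollary}

\subsection{Solvable groups}

Let $H=T\ltimes U$ act on $\bc^N$. We assume that the torus $T$ acts on the standard basis $e_1,\ldots,e_N$ with weights $\chi_1,\ldots,\chi_N$, and that $U$ consists of lower unitriangular matrices. The input is the list of weights and a basis of $\mathfrak u={\rm Lie}\,U$, which we take to be rational.

\begin{definition}
An index $i$ is \emph{movable} at $x\in\bc^N$ if some $\xi\in\mathfrak u$ satisfies
$$(\xi x)_1=\cdots=(\xi x)_{i-1}=0,\qquad(\xi x)_i\ne0.$$
The vector $x$ is \emph{reduced} if $x_i=0$ for each index $i$ movable at $x$. A subset $J\subset\{1,\ldots,N\}$ is \emph{admissible} if $e_J=\sum_{j\in J}e_j$ is reduced.
\end{definition}

\begin{proposition}\label{pr:sol}
$H$ has finitely many orbits on $\bc^N$ if and only if the family $(\chi_j)_{j\in J}$ is linearly independent for every admissible $J$. In that case the vectors $e_J$, with $J$ admissible, represent each orbit exactly once.
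\end{proposition}

\begin{theorem}\label{th:sol}
{\rm (i)} For connected solvable $H$ given as above, deciding whether the action on $\bbp^{N-1}$ is of finite type is {\rm coNP}-complete. It remains hard when $U$ is commutative, the weights are bounded, and there is an open orbit.

{\rm (ii)} For these actions of finite type, computing the number of orbits is {\rm\#P}-complete under Turing reductions. It remains hard when $T$ is the full diagonal torus.
\end{theorem}

\begin{remark}
(i) It is known that arithmetic conditions arise when the summands of a representation cannot be scaled separately. The closest earlier work of which we are aware is that of Nagura and Niitani \cite{NN} on quivers of type A.

(ii) Lemma \ref{lem:sum} adapts the use of subset sums by Chandrasekaran, Kabadi and Murty \cite{CKM} to prove that degeneracy testing is hard.

(iii) The normal form behind Proposition \ref{pr:sol} is the one used for Borel orbits by B\"urgstein and Hesselink \cite{BH} and Goodwin \cite{Go}.

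(iv) The upper bound in Theorem \ref{th:red} needs a short witness for infinitely many orbits. It is supplied by a dimension inequality of the kind used by Duckworth \cite{D}. We prove this auxiliary statement in the appendix. The isotropy argument there is modelled on Ginzburg \cite{Gi}; compare Crawley-Boevey \cite{CB} and Losev \cite{L}.
\end{remark}

\section{Orbits of reductive groups}

\subsection{Preliminaries}

A torus acting on $(\bc^\times)^s$ through $s$ characters is transitive when the characters are linearly independent. Otherwise all its orbits have dimension less than $s$, so there are infinitely many.

Let $V$ be an $H$-module and let $H$ act trivially on $\bc$. Then
\begin{equation}\label{eq:proj}
\bbp(V\oplus\bc)=V\sqcup\bbp(V).
\end{equation}
Hence $H$ has finitely many orbits on $\bbp(V\oplus\bc)$ if and only if it has finitely many on $V$.

A \emph{system} of size $m$ is a sequence of pairs $(u_1,v_1),\ldots,(u_m,v_m)$ of vectors in $\bz^m$. A \emph{transversal} is a family $(z_1,\ldots,z_m)$ with $z_i\in\{u_i,v_i\}$. The system is \emph{free} if every transversal is linearly independent.

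\subsection{First reduction}

The problem SUBSET SUM asks, for positive integers $c_1,\ldots,c_n,b$ written in binary, whether $b=\sum_{i\in I}c_i$ for some $I\subset\{1,\ldots,n\}$. It is NP-complete \cite{GJ}.

\begin{lemma}\label{lem:sum}
From an instance of {\rm SUBSET SUM} one can construct in polynomial time a system with the following properties.

{\rm (i)} The system is free if and only if the instance has no solution.

{\rm (ii)} The vectors $u_1,\ldots,u_m$ are linearly independent.

{\rm (iii)} All coordinates of the $u_i$ and $v_i$ have absolute value at most $2$.
\end{lemma}

\begin{proof}
Let $k+1$ be the greatest number of binary digits of the given integers, and put $m=n+k+1$. Denote the standard basis of $\bz^m$ by $f_1,\ldots,f_n,g_0,\ldots,g_k$. For $c=\sum_j\varepsilon_j2^j$ with $\varepsilon_j\in\{0,1\}$, put $\gamma(c)=\sum_j\varepsilon_jg_j$. Set
\begin{align*}
u_i&=f_i,\qquad v_i=f_i+\gamma(c_i) && (1\le i\le n),\\
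u_{n+j}&=v_{n+j}=2g_{j-1}-g_j && (1\le j\le k),\\
u_m&=v_m=f_1+\cdots+f_n+\gamma(b).
\end{align*}
Property (iii) is clear.

A transversal is determined by the set $I$ of those $i\le n$ for which $z_i=v_i$. Its first $m-1$ members are linearly independent, and $g_0$ is a basis of the quotient of $\bq^m$ by their span. In this quotient $g_j=2^jg_0$, and therefore $\gamma(c)=cg_0$. Moreover $f_i=-c_ig_0$ for $i\in I$, and $f_i=0$ for $i\notin I$. The last member of the transversal thus becomes
$$\Bigl(b-\sum_{i\in I}c_i\Bigr)g_0.$$
This proves (i). Taking $I=\emptyset$ proves (ii), because $b\ne0$.
\end{proof}

\subsection{Second reduction}

Given a system, put $T=(\bc^\times)^m$, $H={\rm SL}_2^m\times T$ and $V=(\bc^2\oplus\bc^2)^m$. Let $(h_1,\ldots,h_m,t)\in H$ act on the $i$-th summand by
\begin{equation}\label{eq:act}
(x,y)\longmapsto(t^{u_i+v_i}h_ix,\ t^{u_i-v_i}h_iy).
\end{equation}

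\begin{lemma}\label{lem:five}
$H$ has finitely many orbits on $V$ if and only if the system is free. In that case there are $5^m$ orbits, and each is stable under nonzero scalars. If $u_1,\ldots,u_m$ are linearly independent, then there is an open orbit.
\end{lemma}

\begin{proof}
Divide the $i$-th summand into five $H$-stable pieces.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
letter & condition & parameter & $T$-weight of the parameter\\
\hline
O & $x=y=0$ & none & \\
X & $x\ne0,\ y=0$ & none & \\
Y & $x=0,\ y\ne0$ & none & \\
R & $x=cy\ne0$ & $c$ & $2v_i$\\
D & $\det(x,y)\ne0$ & $\det(x,y)$ & $2u_i$\\
\hline
\end{tabular}
\end{center}

The group ${\rm SL}_2$ is transitive on nonzero vectors, and on bases with a given determinant. So O, X and Y are single ${\rm SL}_2$-orbits, while the ${\rm SL}_2$-orbits in R and in D are the fibres of the parameter, which ranges over $\bc^\times$.

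Thus $V$ is the disjoint union of $5^m$ pieces, indexed by words of length $m$ in these letters. Suppose a word contains the letters R and D at $s$ positions in total. The set of ${\rm SL}_2^m$-orbits in its piece is $(\bc^\times)^s$. On this set $T$ acts through the characters $2v_i$ at the positions of R and $2u_i$ at the positions of D. By Section 2.1, the piece is one $H$-orbit if these characters are independent, and contains infinitely many orbits otherwise.

Up to the factor $2$, the families of characters obtained in this way are exactly the subfamilies of transversals. This proves the criterion and the count. Each piece is stable under nonzero scalars. The piece ${\rm D}\cdots{\rm D}$ is open, which gives the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{th:red} and Corollary \ref{cor}}

Apply Lemma \ref{lem:five} to the system of Lemma \ref{lem:sum}, and take $X=\bbp(V\oplus\bc)=\bbp^{4m}$. By (\ref{eq:proj}), the action is of finite type exactly when the instance of SUBSET SUM has no solution. Condition (a) holds by construction, and (b) follows from (\ref{eq:act}) and Lemma \ref{lem:sum} (iii). Condition (c) follows from Lemma \ref{lem:sum} (ii). In the finite case $V$ has $5^m$ orbits and $\bbp(V)$ has $5^m-1$, which gives (d). This proves (ii).

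For (i) it remains to certify that an action has infinitely many orbits. By Proposition \ref{pr:wit}, such an action admits a pair $(w,E)$ violating (\ref{eq:ineq}). Replace $E$ by the span of the restricted roots counted by $x(w,E)$. This preserves the left side of (\ref{eq:ineq}) and does not increase the right side. The certificate can therefore consist of a reduced word for $w$ and a list of roots of $G$ whose restrictions span $E$. It has polynomial length and is checked by Gaussian elimination over $\bq$.

A verifiable description would put the coNP-hard problem in (ii) into NP. This proves the corollary. \hfill$\square$

\section{Orbits of solvable groups}

\subsection{Preliminaries}

The matrices in $\mathfrak u$ are strictly lower triangular. So whether $i$ is movable at $x$ depends only on $x_1,\ldots,x_{i-1}$. In particular, a reduced vector stays reduced when a final segment of its coordinates is replaced by zeros. Since $T$ is diagonal and normalizes $\mathfrak u$, it preserves the set of reduced vectors.

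\begin{lemma}\label{lem:reduced}
Every $U$-orbit contains exactly one reduced vector.
\end{lemma}

\begin{proof}
Let $\xi$ show that $i$ is movable at $x$. Then $\exp(s\xi)$ fixes the first $i-1$ coordinates of $x$ and adds $s(\xi x)_i$ to the $i$-th. Clearing movable coordinates for $i=1,\ldots,N$ in turn produces a reduced vector.

Suppose that $x$ and $y=\exp(\xi)x$ are distinct reduced vectors, and let $i$ be the first index at which they differ. In the quotient module given by the first $i-1$ coordinates, $\exp(\xi)$ fixes the image of $x$. Hence $\xi$ annihilates that image. It follows that $(\xi x)_i=y_i-x_i\ne0$. So $i$ is movable at $x$, and therefore at $y$. This gives $x_i=y_i=0$, a contradiction.
\end{proof}

Consequently the $H$-orbits on $\bc^N$ correspond to the $T$-orbits on reduced vectors.

\subsection{Proof of Proposition \ref{pr:sol}}

Assume that every admissible set has independent weights, and let $x$ be reduced. We make its coordinates equal to $0$ or $1$ in order. Suppose this has been done before the index $i$, and let $J$ be the support of the first $i-1$ coordinates. If $x_i\ne0$, then $i$ is not movable at $x$, so $J\cup\{i\}$ is admissible. By independence, an element of $T$ fixes $e_J$ and scales $x_i$ to $1$. Thus $x$ is $T$-conjugate to some $e_J$ with $J$ admissible. Distinct sets $J$ give distinct $T$-orbits.

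Conversely, suppose that an admissible set has dependent weights. Its shortest dependent initial segment has the form $J\cup\{i\}$, where $i$ is the largest element. All the vectors $e_J+ce_i$ are reduced. The weight $\chi_i$ lies in the rational span of the $\chi_j$ with $j\in J$. Hence the stabilizer of $e_J$ in $T$ acts on $c$ through a finite group, and these vectors meet infinitely many orbits. \hfill$\square$

\subsection{Proof of Theorem \ref{th:sol}}

After adjoining the scalars to $T$, the orbits on $\bbp^{N-1}$ correspond to the nonzero orbits on $\bc^N$. A set $J$ is admissible if and only if, for each $i\in J$, the linear form $\xi\mapsto(\xi e_J)_i$ on $\mathfrak u$ is a combination of the forms $\xi\mapsto(\xi e_J)_j$ with $j<i$. This can be tested in polynomial time. Proposition \ref{pr:sol} therefore puts the decision problem in coNP and the counting problem in \#P.

(i) Take the system of Lemma \ref{lem:sum}. Let $T=(\bc^\times)^m$ act on $\bc^{2m}$ with weight $u_i$ on $e_{2i-1}$ and weight $v_i$ on $e_{2i}$. Let $\mathfrak u$ be spanned by the commuting matrix units $E_{2i,2i-1}$. An odd index is never movable, and $2i$ is movable at $x$ exactly when $x_{2i-1}\ne0$. So a set is admissible if and only if it contains at most one element of each pair $\{2i-1,2i\}$.

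By Proposition \ref{pr:sol} and (\ref{eq:proj}), the action on $\bbp^{2m}$ is of finite type exactly when the system is free. By Lemma \ref{lem:sum} (ii), the vectors whose odd coordinates are all nonzero form an open orbit.

(ii) Let $\Gamma$ be a bipartite graph with parts $\{1,\ldots,p\}$ and $\{p+1,\ldots,N\}$. Let $T$ be the diagonal torus, and let $\mathfrak u$ be spanned by the $E_{j,i}$ for the edges $\{i,j\}$ with $i\le p<j$. An index $j$ is movable at $e_J$ exactly when $j>p$ and $j$ has a neighbour in $J$. The admissible sets are therefore the independent sets of $\Gamma$.

The weights are linearly independent, so the orbits on $\bbp^{N-1}$ correspond to the nonempty independent sets. Counting the independent sets of a bipartite graph is \#P-complete by Provan and Ball \cite{PB}. \hfill$\square$

\section{Appendix}

Let $H$ be connected and reductive. For an element $w$ of the Weyl group of $G$ and a subspace $E\subset X^*(T)\otimes\bq$, let $x(w,E)$ be the number of roots in $\mathfrak g/{\rm Ad}(w)\mathfrak p$ whose restriction to $T$ lies in $E$. Let $h(E)$ be the number of roots of $H$ in $E$.

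\begin{proposition}\label{pr:wit}
The action of $H$ on $X=G/P$ is of finite type if and only if
\begin{equation}\label{eq:ineq}
x(w,E)\le h(E)+\dim E
\end{equation}
for all $w$ and $E$.
\end{proposition}

Let $S\subset T$ be the subtorus annihilated by $E$, and let $C$ be its centralizer in $H$. Every component of the smooth projective variety $X^S$ contains a $T_G$-fixed point $wP$, and its dimension there is $x(w,E)$. So the inequalities (\ref{eq:ineq}) say that
\begin{equation}\label{eq:dim}
\dim X^S\le\dim C/S\qquad\mbox{for every subtorus }S\subset T.
\end{equation}

Put $M=T^*X$, with its symplectic form $\omega$ and moment maps $\nu:M\to\mathfrak g^*$ and $\mu:M\to\mathfrak h^*$. The map $\nu$ is projective. Call $m\in\mu^{-1}(0)$ \emph{good} if a maximal torus of the stabilizer $H_m$ has finite index in its centralizer in $H_m$.

\begin{lemma}\label{lem:limit}
For each $m\in\mu^{-1}(0)$ there is a cocharacter $\lambda$ of $H$ such that $\lim_{t\to0}\lambda(t)m$ exists and is good.
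\end{lemma}

\begin{proof}
By the Hilbert--Mumford theorem there is a cocharacter $\lambda_1$ such that $\xi=\lim_{t\to0}\lambda_1(t)\nu(m)$ exists and has a closed $H$-orbit. Since $\nu$ is proper, $m_1=\lim_{t\to0}\lambda_1(t)m$ exists. The group $H_\xi$ is reductive by Matsushima's theorem.

Choose a maximal torus $S$ of $H_\xi$ containing the image of $\lambda_1$. The fibre $\nu^{-1}(\xi)$ is projective. So for a general cocharacter $\lambda_2$ of $S$, the limit $m_0=\lim_{t\to0}\lambda_2(t)m_1$ exists and is fixed by $S$. Since $S\subset H_{m_0}\subset H_\xi$, the point $m_0$ is good.

An $S$-stable affine neighbourhood of $m_0$ contains $m_1$ and $m$. Embed it equivariantly in an $S$-module. Each weight occurring in $m$ is either positive on $\lambda_1$, or zero on $\lambda_1$ and nonnegative on $\lambda_2$. Hence $\lambda=a\lambda_1+\lambda_2$ takes $m$ to $m_0$ for large $a$.
\end{proof}

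\begin{lemma}\label{lem:good}
If {\rm (\ref{eq:dim})} holds, then the good points form finitely many $H$-orbits.
\end{lemma}

\begin{proof}
After conjugating a good point $m$, we may assume that $S=(T_m)^\circ$ is a maximal torus of $H_m$. Only finitely many subtori of $T$ arise in this way.

The group $C/S$ acts on $M^S=T^*(X^S)$ with finite stabilizer at $m$. Its moment map is therefore a submersion at $m$. By (\ref{eq:dim}), the zero fibre is smooth at $m$ of dimension at most
$$2\dim X^S-\dim C/S\le\dim C/S.$$
Thus $Cm$ is open in that fibre. A variety has only finitely many open orbits.
\end{proof}

\noindent{\it Proof of Proposition \ref{pr:wit}.}
Suppose that the action is of finite type. For $x\in X^S$, the $S$-fixed part of $T_x(Hx)$ is $T_x(Cx)$. Hence each $C$-orbit in $Hx\cap X^S$ is open there. It follows that $C/S$ has finitely many orbits on $X^S$, which gives (\ref{eq:dim}).

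Conversely, assume (\ref{eq:dim}). For a good point $m_0$ and a cocharacter $\lambda$ of $H_{m_0}$, put
$$F=\{m\in M\mid\lim_{t\to0}\lambda(t)m=m_0\},\qquad A=F\cap\mu^{-1}(0).$$
By the theorem of Bia{\l}ynicki-Birula, $F$ is smooth and the action of $\lambda$ extends to a morphism $\bc\times F\to F$ that is constant on $\{0\}\times F$. Since $\omega$ is $\lambda$-invariant, letting $t\to0$ gives $\omega|_F=0$.

The map $\mu$ vanishes on $HA$. By the moment map identity, directions along $H$-orbits are therefore $\omega$-orthogonal to each other and to every smooth stratum $A'$ of $A$. So $\omega$ pulls back to zero on $H\times A'$. Generic smoothness now gives $\dim HA\le\dim X$.

By Lemma \ref{lem:limit}, the sets $HA$ cover $\mu^{-1}(0)$. By Lemma \ref{lem:good} there are only countably many of them, because each group $H_{m_0}$ has countably many conjugacy classes of cocharacters. Since $\bc$ is uncountable, we obtain $\dim\mu^{-1}(0)\le\dim X$.

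Finally, let $X_d$ be the union of the orbits of dimension $d$. The fibres of $\mu^{-1}(0)\to X$ over $X_d$ are conormal spaces of dimension $\dim X-d$. Hence $\dim X_d\le d$, and $X_d$ consists of finitely many orbits. \hfill$\square$

\end{document}
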